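\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}\newcommand{\WW}{\mathbb W}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\U}{\mathrm U}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\ii}{\sqrt{-1}}\newcommand{\half}{\tfrac12}
\newcommand{\bI}{\mathbf I}\newcommand{\bT}{\mathbf T}\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\boldsymbol f}\newcommand{\bfg}{\boldsymbol g}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}\newcommand{\fo}{\mathfrak o}
\newcommand{\fY}{\mathfrak Y}\newcommand{\hQ}{\widehat{\mathbb Q}}
\numberwithin{equation}{section}
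\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[The $p$-adic $L$-function for $\U(2,1)\times\U(1,1)$]{A short construction of the five-variable $p$-adic $L$-function for $\U(2,1)\times\U(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harris, Hsieh and Yamana on the square-root $p$-adic $L$-function of a pair of Hida families on $\U(2,1)\times\U(1,1)$. The archimedean integral is read off from the Casimir operator, the integral at $p$ from the values of one Whittaker function on the torus, and the $p$-adic measure from a commutator in a theta group. One argument treats all tame primes, so no hypothesis on the conductor of the nebentypus is needed.
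\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Hi88}, Hida interpolated Rankin--Selberg convolutions by applying the ordinary projector to derivatives of modular forms. Harris \cite{Ha} transferred this method to the Gan--Gross--Prasad periods of unitary groups. Harris, Hsieh and Yamana \cite{HHY} then obtained a five-variable $p$-adic $L$-function for $\U(2,1)\times\U(1,1)$ with an explicit interpolation formula; the definite case is \cite{HY}. The purpose of this paper is to reprove their main result \cite[Theorem 1.2]{HHY} by a much shorter argument. We keep their period integral and their test vector at $p$, but use none of their results.

Let $E$ be an imaginary quadratic field with integers $\fo$ and discriminant $-D$, and put $\delta=\ii\sqrt D$. Let $p>3$ be split in $E$. We identify $\CC$ with $\CC_p$, which singles out a prime $\fp\mid p$. Let $\cO$ be the valuation ring of a sufficiently large finite extension of $\Frac\,\WW$, where $\WW=W(\overline{\mathbb F}_p)$.

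\subsection{Hida families and their $L$-series}
Put
\[J=\begin{bmatrix}&&-1\\&-\delta&\\1&&\end{bmatrix},\qquad
J_1=\begin{bmatrix}&&-1\\&\delta&\\-1&&\end{bmatrix}.\]
Let $G$ be the unitary group $gJ\,{}^t\bar g=J$, and $H\subset G$ the copy of $\U(1,1)$ in the four corners. Both are stable under the involution $g^\natural=J_1\,{}^tg^{-1}J_1^{-1}$.

For $d=2,3$ let $\bI_d$ be a normal domain, finite and flat over a component of $\cO[[(\ZZ_p^\times)^d]]$. A point $Q$ of $\bI_3$ is \emph{classical} if it lies over characters $Q_j(x)=x^{k_j}\epsilon_j(x)$ with $\epsilon_j$ of finite order and $k_1\le k_2<k_3-2$. For points $Q'$ of $\bI_2$ we use primed letters, and the condition is $k_1'<k_2'-1$.

Let $\bff$ and $\bfg$ be cuspidal Hida families over $\bI_3$ and $\bI_2$ on the similitude groups of $G$ and $H$, of tame levels $\mathfrak N$ and $\mathfrak N'$ with norms $N$ and $N'$. As in \cite{HHY}, the prime factors of $NN'$ split in $E$, and the two residual representations of $\mathrm{Gal}(\overline\QQ/E)$ are absolutely irreducible. Let $S$ be the set of prime factors of $pNN'$, and $S_0=S\setminus\{p\}$. We write $\fY$ for the set of classical pairs $\cQ=(Q,Q')$ such that
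\[k_1'=k_1,\qquad n:=k_2'-k_3\ge0,\qquad \bff_Q\text{ is non-zero and new outside }p,\]
and put $m_\cQ=k_1'+k_2'-k_1-k_2-k_3=n-k_2$.

A point of $\fY$ gives unitary cuspidal representations $\pi$ of $G$ and $\sigma$ of $H$, holomorphic at infinity and spherical outside $S$. Their Galois representations are irreducible, so their base changes are cuspidal, and hence tempered \cite{Ca}. Let $L(s,\pi\times\sigma^\vee)$ be the Rankin--Selberg $L$-function of the base changes. All $L$-functions, including partial ones $L^S$, contain the archimedean factor.

\subsection{The modified Euler factors}
Let $\psi$ be the character of $\mathbb A/\QQ$ with $\psi_\infty(x)=e^{2\pi\ii x}$. The representations $\pi_p$ and $\sigma_p$ are constituents of the principal series of characters $\chi_1,\chi_2,\chi_3$ and $\chi_1',\chi_2'$, which we number by increasing valuation at $p$. Put $\cE_\infty=(-\ii)^{m_\cQ}$ and
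\begin{multline}\label{eq:Ep}
\cE_p^{-1}=L(\half,\pi_p\times\sigma_p^\vee)\,\gamma(\half,\pi_p\otimes\chi_2'^{-1},\bar\psi_p)\\
\times\gamma(\half,\pi_p^\vee\otimes\chi_1',\psi_p)\,\gamma(\half,\chi_1/\chi_1',\psi_p)^2.
\end{multline}

\subsection{The periods}
Let $\Omega_\infty,\Omega_\fp$ be the CM periods of \S\ref{ss:theta}. We write $W_{\pi_l}$, $W_{\sigma_l}$ for essential Whittaker functions, and $\langle\,,\rangle$ for their usual pairing (see Notation). Put
\[\Omega(\sigma)=\frac{(\ii)^{k_1'-k_2'}L^S(1,\sigma,\Ad)}{\gamma(1,\chi_1'/\chi_2',\psi_p)}\prod_{l\in S_0}\langle W_{\sigma_l},W_{\sigma_l^\vee}\rangle.\]
Let $\varphi^\circ\in\pi$ be the highest weight component of the newform attached to $\bff_Q$ (\S\ref{ss:f}). Let $\tau\in\prod_{l\in S}G(\QQ_l)$ have components $J_1\diag(l^c,l^c,1)$, where $l^c$ is the conductor of $\pi_l$. Put
\begin{align*}
(f^\circ,f^\circ)&=(k_2-k_1+1)\Bigl(\frac2{\sqrt D}\Bigr)^{k_2}\int_{G(\QQ)\backslash G(\mathbb A)}\varphi^\circ(g)\varphi^\circ(g^\natural\tau)\,dg,\\
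\Xi_{\bff_Q}&=\frac{L^S(1,\pi,\Ad)}{(-2)^{k_3-k_1-k_2}(f^\circ,f^\circ)}\prod_{l\in S}\varepsilon(\half,\pi_l,\psi_l)^2\langle W_{\pi_l},W_{\pi_l^\vee}\rangle.
\end{align*}

\subsection{The five-variable $p$-adic $L$-function}
We take the points $Q$ occurring in $\fY$ to be Zariski dense. This is implicit in the uniqueness asserted in \cite{HHY}, which would fail otherwise.

\begin{theorem}\label{thm}
There is an element $\mathscr L_{\bff,\bfg}\in(\bI_3\widehat\otimes_\cO\bI_2)\otimes_{\bI_2}\Frac\,\bI_2$, without poles on $\fY$, such that for every $\cQ\in\fY$
\[\frac{\cQ(\mathscr L_{\bff,\bfg})^2}{\Omega_\fp^{2m_\cQ}}=\Bigl(\frac{2\pi\ii}{\Omega_\infty}\Bigr)^{2m_\cQ}\frac{L(\half,\pi\times\sigma^\vee)}{\Xi_{\bff_Q}\Omega(\sigma)^2}\,\cE_\infty\cE_p.\]
It is unique up to a sign on each irreducible component.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This is \cite[Theorem 1.2]{HHY} without its hypothesis $(H_3)$, that $N'$ divide the square of the conductor of the nebentypus of $\bfg$. We have put $\WW$ into the coefficients because $\Omega_\fp$ lies there.
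\item The periods are those of \cite[\S\S7.10--7.12]{HHY} up to algebraic constants independent of $\cQ$. The factors at $p$ in their $\Omega(\sigma)$ multiply to $\zeta_p(1)^2/\gamma(1,\chi_1'/\chi_2',\psi_p)$, and Schur orthogonality reduces their vector-valued pairing to the scalar one above.
\item Two signs need care. In \cite[\S7.9]{HHY}, $\psi_p$ and $\bar\psi_p$ are interchanged in \eqref{eq:Ep}, and $J_1$ occurs with both signs in \cite[\S\S7.1--7.2]{HHY}. Our choices make the formula hold with $\cE_\infty=(-\ii)^{m_\cQ}$. With both choices reversed it holds with $(\ii)^{m_\cQ}$. The difference from \cite{HHY} comes from the factor $(-1)^{m_\cQ}$ in their (7.6), which does not appear in our Proposition \ref{p:arch}.
\end{enumerate}
\end{remark}

\subsection{The ingredients}
We quote Hida theory, the Galois representations of $\bff$ and $\bfg$, multiplicity one, the local theory of Rankin--Selberg integrals, the Petersson norm formula for $\GL_2$, and the Ichino--Ikeda formula with its spherical and split local factors. These also underlie \cite{HHY}. The other steps change as follows.

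\emph{The real place.} One vector $v_n\in\pi_\infty$ replaces Shimura's differential operators and holomorphic projection; it is an analogue of the development coefficients in \cite[\S3]{EZ}. The local integral is its norm divided by a formal degree, and the Casimir operator gives the norm, which is a case of the Gelfand--Tsetlin formulas. This replaces Appendices A and B of \cite{HHY}, with their theta correspondence, seesaw and trilinear forms. Januszewski \cite{Ja} uses formal degrees in the same way for minimal $K$-types in any rank; here that concerns $n=0$.

\emph{The measure.} We prove in half a page what \cite{HHY} takes from the work of Bannai and Kobayashi \cite{BK} and from a criterion of Finis. The symmetric lift of a translation is Mumford's \cite{Mu}; for its $p$-adic use see \cite{No,MT}.

\emph{The prime $p$.} The unfolding in \S\ref{ss:p} is that of \cite[\S8.11]{HHY}. We observe that it involves only the values of the test vector on the torus. Its description in the induced model and its $K$-type \cite[\S\S8.5--8.8]{HHY} are then unnecessary.

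\emph{The tame primes.} In place of explicit integrals of newforms we use the cut-off argument of \cite{JPSS83}, which makes the local integral equal to $1$. The lost Euler factors are restored because each is prime to its dual, a device familiar from the symmetric square \cite{Hi90}.

\section*{Notation}
We write $x\doteq y$ if $x=Cy$ with $C\in\overline\QQ^\times$ independent of $\cQ$. The finite ad\`eles are $\hQ$, and $\hQ^{(p)}$ omits $p$. In $\GL_d$ we have the diagonal torus $T_d$, the upper unipotent group $N_d$, the long Weyl element $w_d$, and $\bu_{ij}(x)=1+xE_{ij}$. The matrix $\varsigma\in\GL_3$ is the transposition $(2\,3)$.

For split $l$ we identify $G(\QQ_l)$ with $\GL_3(\QQ_l)$ by a prime above $l$, taken to divide $\fp\mathfrak N$ if $l\mid pN$. For $q\notin S$ the levels of $\bff$ and $\bfg$ are $\natural$-stable maximal compact subgroups $K_q\supset K_q'=H(\QQ_q)\cap\GL_2(\fo\otimes\ZZ_q)$, hyperspecial if $q\nmid D$. The measure $dh=\prod dh_v$ gives these groups $K_q'$, the groups $\GL_2(\ZZ_l)$ for $l\in S$, and $\U(1)^2\subset H(\RR)$ volume $1$, and induces $y^{-2}dxdy$ on the upper half plane. The measure $dg$ is $\prod_v\Delta_v$ times the Tamagawa measure, where $\Delta_v=\prod_{j=1}^3L(j,\epsilon_{E_v/\QQ_v}^j)$.

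For $l\in S$ we realize $\pi_l,\sigma_l$ in their $\psi_l$-Whittaker models and $\pi_l^\vee,\sigma_l^\vee$ in their $\bar\psi_l$-models. Group elements act by right translation, $\omega$ denotes a central character, and essential vectors \cite{JPSS81} take the value $1$ at $1$. Put $\widetilde W(g)=W(w_d\,{}^tg^{-1})$. The invariant pairing $\langle W_1,W_2\rangle$ is the integral of $W_1W_2$ over $N_{d-1}\backslash\GL_{d-1}$. For $W\in\pi_l$ and $W'\in\sigma_l^\vee$,
\[Z(W,W')=\int_{N_2\backslash\GL_2}W(\diag(h,1))W'(h)\,dh\]
converges, is not identically zero, and satisfies \cite[Theorem 2.7]{JPSS83}
\begin{equation}\label{eq:FE}
Z(\widetilde W,\widetilde W')=\gamma(\half,\pi_l\times\sigma_l^\vee,\psi_l)Z(W,W').
\end{equation}
Here $\gamma$, $\varepsilon$ and $L^\GL$ are the factors for general linear groups, so that $L(s,\pi_l\times\sigma_l^\vee)=L^\GL(s,\pi_l\times\sigma_l^\vee)L^\GL(s,\pi_l^\vee\times\sigma_l)$. If $\pi_l$ has conductor $l^c$, then \cite[Proposition 6.2]{HY}
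\begin{equation}\label{eq:AL}
\diag(l^{-c},l^{-c},1)\widetilde W_{\pi_l}=\varepsilon(\half,\pi_l,\psi_l)^2W_{\pi_l^\vee}.
\end{equation}
For $\phi\in C_c^\infty(\QQ_l)$ write $\phi(a)=\int\check\phi(x)\psi_l(ax)dx$, and define the operator $\bu_{ij}[\phi]=\int\check\phi(x)\bu_{ij}(x)dx$.

\section{Picard modular forms and theta functions}

\subsection{Fourier--Jacobi coefficients}
Let $\mathfrak D\subset\GL_3(\CC)$ consist of the matrices whose last column is proportional to ${}^t(\tau,w,1)$ with $2\,\mathrm{Im}\,\tau>|w|^2/\sqrt D$. A modular form of weight $(k_1,k_2;k_3)$ is a function $F$ on $G(\QQ)\backslash(\mathfrak D\times G(\hQ))$, holomorphic in the first variable and of finite level in the second, such that under right differentiation
\[E_{12}F=E_{31}F=E_{32}F=0,\qquad E_{jj}F=-k_jF.\]
By Borel--Weil this is the same as a vector-valued form. Its highest weight component, for $F$ cuspidal, is
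\[F(\bu_{13}(\tau)\bu_{23}(w),g)=\sum_{m>0}\theta_m(w,g;F)e^{2\pi\ii m\tau}.\]
Forms on $H$ are described in the same way, with Fourier coefficients $a_m(g,h)$. The automorphic form attached to $F$, or to any derivative of $F$, is $g\mapsto F(g_\infty\mathbf c,g_{\rm fin})$, where $\mathbf c=\bu_{13}(\ii)\bu_{31}(\ii/2)$.

For $\lambda\in E$ and $\xi\in E^\times$ the group $G(\QQ)$ contains
\[\mathbf n(\lambda)=\begin{bmatrix}1&-\bar\lambda/\delta&-\lambda\bar\lambda/2\delta\\&1&\lambda\\&&1\end{bmatrix},\qquad\mathbf d(\xi)=\diag(\bar\xi,1,\xi^{-1}).\]
Put $[A_m(\lambda)\theta](w)=e^{-2\pi m\bar\lambda(w+\lambda/2)/\sqrt D}\theta(w+\lambda)$. Left invariance gives
\begin{equation}\label{eq:FJ}
\begin{aligned}
\theta_m(\cdot,\mathbf n(\lambda)g)&=A_m(-\lambda)\theta_m(\cdot,g),\\
\theta_m(w,\mathbf d(\xi)g)&=\bar\xi^{k_1}\xi^{-k_3}\theta_{m\xi\bar\xi}(w/\xi,g).
\end{aligned}
\end{equation}

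\subsection{The restriction to $\U(1,1)$}\label{ss:vn}
Let $F\ne0$ be a form of weight $(k_1,k_2;k_3)$ in $\pi$. Put $X=E_{13}$ and $Y=E_{23}$; they commute. The module $M=U(\mathfrak{gl}_3)F$ is that of a holomorphic discrete series, so it has the basis $X^aY^bE_{21}^jF$ with $a,b\ge0$ and $0\le j\le k_2-k_1$. For the unitary structure the adjoint of $X$ is a multiple of $E_{31}$. Hence
\[M=\ker E_{31}\oplus XM.\]
Let $v_n$ be the component of $Y^nF$ in $\ker E_{31}$. A weight vector in $\ker E_{31}$ restricts to a holomorphic cusp form on $H$. We write $h_n(F)$ for the restriction of $(2\pi\ii)^{-n}v_n$. It has weight $(k_1;k_3+n)$, and $F\mapsto h_n(F)$ is linear and $H(\hQ)$-equivariant.

\begin{lemma}\label{l:hn}
There are finitely many holomorphic cusp forms $h^{(r)}$ on $H$ such that for all $m$ and $g\in H(\hQ)$
\[a_m(g,h_n(F))=(2\pi\ii)^{-n}\partial_w^n\theta_m(0,g;F)+\sum_{r\ge1}m^ra_m(g,h^{(r)}).\]
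\end{lemma}
\begin{proof}
Iterating the decomposition gives $Y^nF=v_n+\sum_{r\ge1}X^rv^{(r)}$ with weight vectors $v^{(r)}\in\ker E_{31}$. On the matrices $\bu_{13}(\tau)\bu_{23}(w)$, the operators $X$ and $Y$ act as $\partial_\tau$ and $\partial_w$. Set $w=0$.
\end{proof}

\subsection{Integral theta functions}\label{ss:theta}
Let $\mathscr C/\WW$ be the elliptic curve with complex multiplication such that $\mathscr C(\CC)=\CC/\fo$. For an ideal $\fa$ prime to $\fp$ it has an \'etale cover $\mathscr C_\fa$ with complex points $\CC/\fa$. These curves share a formal group, whose torsion is $E_\fp/\fo_\fp$. Identify it with $\widehat{\mathbb G}_m$ over $\WW$ so that the coordinate $z$ has the value $\psi_p(-x)$ at $x\in E_\fp/\fo_\fp$. The CM periods are defined by writing a N\'eron differential as $\Omega_\infty dw=\Omega_\fp\,dz/z$. Put $\mho=2\pi\ii\,\Omega_\fp/\Omega_\infty$.

Let $0<m\in\ZZ_{(p)}$, and take $\fa$ such that $d=m\mathrm N\fa$ is an even integer. The entire functions fixed by $A_m(\fa)$ are the sections over $\CC/\fa$ of $\mathfrak L=\mathcal O(d[0])$. We rigidify $\mathfrak L$ at the origin over $\WW$, and match this with $\theta\mapsto\theta(0)$. Put $\bT^m=\bigcup_\fa H^0(\mathscr C_\fa,\mathfrak L)$.

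For $x\in\QQ_p=E_\fp$ and $\theta\in\bT^m\otimes_\WW\CC$, define $A_m(x)\theta$ as $A_m(\lambda)\theta$ for any $\lambda\in E$ close enough to $x$ in $E\otimes\hQ$. The operators $A_m(\lambda)A_m(\lambda')$ and $A_m(\lambda+\lambda')$ differ by $\exp(\pm\pi\ii\,m\,\mathrm{Tr}(\lambda\bar\lambda'/\delta))$, and $E_\fp$ is isotropic for this form. So this is a well-defined action of $\QQ_p$ on $\bT^m\otimes\CC$. By \eqref{eq:FJ},
\begin{equation}\label{eq:u23}
\theta_m(\cdot,\bu_{23}(x)g)=A_m(-x)\theta_m(\cdot,g).
\end{equation}

\begin{proposition}\label{p:theta}
\begin{enumerate}
\item $\bT^m$ is stable under $A_m(\fo)$. For $\xi\in\fo\setminus\fp$, the map $\theta\mapsto\theta(\xi\,\cdot)$ is a bijection $\bT^m\to\bT^{m\xi\bar\xi}$.
\item There is a $\WW$-linear map $\theta\mapsto\mu_\theta$ from $\bT^m$ to the $\WW$-valued measures on $\ZZ_p$ such that, for $x\in\QQ_p$ and $n\ge0$,
\[\int_{\ZZ_p}t^n\psi_p(xt)\,d\mu_\theta(t)=(\Omega_\fp/\Omega_\infty)^n\,\partial_w^n[A_m(-x)\theta](0).\]
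\end{enumerate}
\end{proposition}
\begin{proof}
Let $y$ be a $d$-torsion point of $\mathscr C_\fa$ over a local $\WW$-algebra. Translation by $y$ lifts to $\mathfrak L$, uniquely up to a scalar, and so does $[-1]$. The commutator of the two lifts is a canonical lift of translation by $2y$. For a complex point $y=\lambda/2$ it is $A_m(\lambda/2)^2=A_m(\lambda)$.

If $\lambda\in\fo$, then $\lambda/2$ is $\WW$-rational, being killed by an ideal prime to $\fp$, and it is $d$-torsion for small $\fa$. Together with the isomorphism $\xi:\mathscr C_\fa\to\mathscr C_{\xi\fa}$ this proves (1).

Next take $\fa\subset\bar\fp^s$, so that $p^s\mid d$, and let $y$ be half the universal point of $\mathscr C_\fa[\fp^s]=\mu_{p^s}$. Applying the canonical lift to $\theta$ and evaluating at the origin gives an element of $\WW[z]/(z^{p^s}-1)$. Its value at $\psi_p(x)$ is $[A_m(-x)\theta](0)$. These elements are therefore compatible, and define $\hat\theta(z)=\int z^td\mu_\theta(t)\in\WW[[z-1]]$. This is (2) for $n=0$.

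Expand $\hat\theta$ in $w=(\Omega_\fp/\Omega_\infty)\log z$. We claim that the result is the Taylor series of $\theta$. For non-zero $\theta_1,\theta_2\in\bT^m$, the quotient $\hat\theta_1/\hat\theta_2$ agrees with the elliptic function $\theta_1/\theta_2$ at almost all torsion points of the formal group, hence identically. So $\rho_m=\hat\theta/\theta$ is independent of $\theta$. Taking $\theta(0)\neq0$ shows that $\rho_m\in1+w\CC[[w]]$. Let $\xi\in\bar\fp\setminus\fp$. Both $\theta(\xi\,\cdot)$ and $\theta^{\xi\bar\xi}$ lie in $\bT^{m\xi\bar\xi}$, and the values at roots of unity show that their transforms are $\hat\theta(z^\xi)$ and $\hat\theta^{\xi\bar\xi}$. Thus $\rho_m(\xi w)=\rho_m(w)^{\xi\bar\xi}$. A first non-constant term of $\rho_m$, of degree $r$, would give $\xi^r=\xi\bar\xi$, which is false modulo $\fp$. So $\rho_m=1$.

This is (2) for $x=0$. Extend it $\CC$-linearly and apply it to $A_m(-x)\theta$, whose measure is $\psi_p(xt)\mu_\theta$ by the case $n=0$.
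\end{proof}

\section{Hida families and theta elements}\label{s:theta}

\subsection{The family on $\U(2,1)$}\label{ss:f}
Let $F_Q$ be the form $\bff_Q$. In this section we use only two defining properties of $\bff$.
\begin{enumerate}
\item[(F1)] For $g\in G(\hQ^{(p)})$ and $0<m\in\ZZ_{(p)}$, the functions $\mho^{-k_2}\theta_m(\cdot,g;F_Q)$ are the specializations of an element of $\bT^m\otimes_\WW\bI_3$.
\item[(F2)] $F_Q$ is fixed by $N_3(\ZZ_p)$, and $T_3(\ZZ_p)$ acts on it through the characters $\chi_j|_{\ZZ_p^\times}=\epsilon_j^{-1}$. The operator $\sum_{y,x\bmod p}\bu_{12}(y)\bu_{13}(x)\diag(p,1,1)$ acts by $p\chi_1(p)$, and $\alpha=p^{-k_1}\chi_1(p)$ is the specialization of a unit of $\bI_3$.
\end{enumerate}
Property (F1) is the Fourier--Jacobi expansion of the $\bI_3$-adic form $\bff$ and of its prime-to-$p$ translates; see \cite[\S\S3--4]{Hs}, and the definition in \cite[\S4.2]{HHY}.

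The ordinary line of $\pi_p$ \cite[Theorem 5.3]{Hi04} is spanned by the Jacquet integral $W^\ord$ of the standard section supported on the big cell. It satisfies
\begin{equation}\label{eq:Word}
W^\ord(\diag(b,1,a^{-1}))=\chi_1(b)\chi_3(a)^{-1}|ab|\,\mathbf 1_{\ZZ_p}(a)\mathbf 1_{\ZZ_p}(b).
\end{equation}
We identify the forms of weight $(k_1,k_2;k_3)$ in $\pi$ that are spherical outside $S$ with $\bigotimes_{l\in S}\pi_l$, so that $F_Q=W^\ord\otimes\bigotimes_{l\in S_0}W_{\pi_l}$. The newform $\varphi^\circ$ is attached to $\bigotimes_{l\in S}W_{\pi_l}$.

\subsection{Iwasawa functions}
Let $R$ be the normalization of $\bI_3\widehat\otimes\bI_2$. The two rings agree after inverting $p$, since a product of normal rigid spaces in characteristic zero is normal. We work on one component at a time, and so treat $R$ as a complete local domain. For each admissible $Q$, the points $Q'$ of weight $(k_1,k_3)$ with arbitrary $\epsilon_j'$ are dense. Hence $R$ embeds in the functions on $\fY$.

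\begin{definition}
The elements of $R$ are the \emph{Iwasawa functions} on $\fY$. A function $x$ on $\fY$ is \emph{regular} if for each classical $Q_0'$ there is $d\in\bI_2$ with $Q_0'(d)\ne0$ and $dx\in R$.
\end{definition}

\begin{lemma}\label{l:limit}
A pointwise $p$-adic limit of Iwasawa functions is an Iwasawa function.
\end{lemma}
\begin{proof}
For finite $\Sigma\subset\fY$, the image of $R$ in $\CC_p^\Sigma$ is a finite $\cO$-module, hence closed. So the elements of $R$ that agree with the limit on $\Sigma$ form a non-empty coset of an ideal. A complete Noetherian local ring is linearly compact, so these cosets have a common point.
\end{proof}

\subsection{The family on $\U(1,1)$}
Let $K'\subset H(\hQ^{(p)})$ be an open compact subgroup which fixes $\bfg$ and contains $K_q'$ for $q\notin S$. Let $S_{Q'}$ be the space of cusp forms of weight $(k_1';k_2')$ fixed by $K'N_2(\ZZ_p)$ on which $T_2(\ZZ_p)$ acts by $(\epsilon_1'^{-1},\epsilon_2'^{-1})$. Put
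\[U_p=p^{-1-k_1'}\sum_{x\bmod p}\begin{bmatrix}p&x\\&1\end{bmatrix},\qquad e=\lim_{r\to\infty}U_p^{r!}.\]
Hida's control theorem gives a finite free $\bI_2$-module $\mathbf S\ni\bfg$ such that $\mathbf S\otimes_{Q'}\CC=eS_{Q'}$ for every classical $Q'$. The Hecke algebra $\mathcal H$ of $K'$ and the coefficients $a_m(g,\cdot)$, $g\in H(\hQ^{(p)})$, are defined on $\mathbf S$ compatibly with specialization. See \cite{Hi04}; as the Shimura curve is a union of modular curves, this is the elliptic case \cite[Chapter 7]{Hi93}. We write $h_\sigma$ for the $\sigma$-component of a cusp form $h$.

\begin{lemma}\label{l:proj}
Let $h_\cQ\in eS_{Q'}$ be given for $\cQ\in\fY$. If $\cQ\mapsto a_m(g,h_\cQ)$ is an Iwasawa function for all $m$ and $g\in H(\hQ^{(p)})$, then $\cQ\mapsto a_1(1,(h_\cQ)_\sigma)$ is regular.
\end{lemma}
\begin{proof}
Let $\mathbb T$ be the central subalgebra of $\mathcal H$ generated by the operators at primes $q\nmid pNN'D$. Let $1_{\bfg}$ project $\mathbf S\otimes\Frac\,\bI_2$ onto the generalized $\mathbb T$-eigenspace of $\bfg$. Let $B$ be the completed local ring of $\bI_2$ at a classical point $Q'$, and $\mathbf M$ the summand of $\mathbf S\otimes B$ on which $\mathbb T$ acts residually as on $\sigma$.

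The fibre of $\mathbf M$ comes from the packet of $\sigma$. Local packets are singletons at split primes, and elsewhere have just one holomorphic or $K_q'$-spherical member. By multiplicity one \cite[Chapter 11]{Ro} the fibre is the $\sigma$-part of $eS_{Q'}$, an absolutely irreducible $\mathcal H$-module. By the lemmas of Burnside and Nakayama, $\mathcal H\otimes B$ surjects onto $\mathrm{End}_B\mathbf M$. So $\mathbb T$ acts on $\mathbf M$ by scalars, which are the eigenvalues of $\bfg\in\mathbf M$. Thus $1_{\bfg}$ is the projection onto $\mathbf M$. It has no pole at $Q'$, and specializes to $h\mapsto h_\sigma$.

By weak approximation the $a_m(g,\cdot)$ span the dual of the fibre at any classical $Q_0'$. By Nakayama's lemma there is $d\in\bI_2$ with $Q_0'(d)\neq0$ such that $d\,a_1(1,1_{\bfg}\,\cdot)$ is a finite $\bI_2$-combination of them. Evaluate this identity on $h_\cQ$.
\end{proof}

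\subsection{Construction of theta elements}
For $\cQ\in\fY$ let $\phi_1=\chi_1/\chi_1'$ and $\phi_3=\chi_3/\chi_2'$ on $\ZZ_p^\times$, extended by zero. For units $y$ and $t$ we have
\[\phi_1(y)=(Q_1'/Q_1)(y),\qquad t^n\phi_3(t)=(Q_2'/Q_3)(t).\]
Following \cite{HHY}, put $\boldsymbol\Theta=\bu_{23}[\phi_3]$ and
\[\mathbf U=(p\chi_1(p))^{-j}\sum_{y,x\bmod p^j}\phi_1(y)\bu_{12}(y)\bu_{13}(x)\diag(p^j,1,1).\]
By (F2), the effect of $\mathbf U$ on ordinary vectors is the same for all large $j$.

\begin{proposition}\label{p:reg}
Let $\mathbf t$ lie in the group algebra of $\prod_{l\in S_0}G(\QQ_l)$ over $\cO[1/p]$. Put $F^\dagger=\boldsymbol\Theta\mathbf U\mathbf tF_Q$ and $h=\mho^{m_\cQ}h_n(F^\dagger)$. Then $\cQ\mapsto a_1(1,(eh)_\sigma)$ is regular.
\end{proposition}
\begin{proof}
We may suppose that $\mathbf t$ is integral. Then $F=\mathbf tF_Q$ satisfies (F1) and (F2). The form $F^\dagger$ is fixed by $\bu_{13}(\ZZ_p)$. Rescaling the variables in $\mathbf U$ and $\boldsymbol\Theta$ shows that $\diag(a,1,d)\in T_3(\ZZ_p)$ multiplies it by $(\chi_1/\phi_1)(a)(\chi_3/\phi_3)(d)=\chi_1'(a)\chi_2'(d)$. So $h\in S_{Q'}$, for a level $K'$ independent of $\cQ$. By Lemma \ref{l:proj} it suffices to show that $a_m(g,eh)$ is an Iwasawa function for $g\in H(\hQ^{(p)})$. It vanishes unless $m\in\ZZ_{(p)}$, which we assume.

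Let $j$ be a multiple of the class number, and $\bar\fp^j=(\xi)$. For $y\in\ZZ$, the $p$-component of $\gamma_y=\mathbf n(\delta y)\mathbf d(\xi)$ lies in
\[\bu_{13}(\ZZ_p)\,\bu_{12}(y)\diag(p^j,1,1)\,\diag(\xi^{-1},1,\xi^{-1})N_3(\ZZ_p).\]
Let $g_y$ be the prime-to-$p$ part of $\gamma_y^{-1}g$. Left translation by $\bu_{13}(\ZZ_p)$ does not change $\theta_m$. So for large $j$, \eqref{eq:FJ} gives
\[\theta_m(\cdot,g;\mathbf UF)=\frac1{\alpha^j(Q_1Q_3)(\xi)}\sum_{\substack{0<y<p^j\\p\nmid y}}\frac{Q_1'}{Q_1}(y)\,A_m(-\delta y)\bigl[\theta_{mp^j}(\cdot/\xi,g_y;F)\bigr].\]
For fixed $j$, $\mho^{-k_2}$ times the right side comes from $\bT^m\otimes R$, by (F1) and Proposition \ref{p:theta}(1). Let $\mu$ be the measure of $\mho^{-k_2}$ times the left side. By \eqref{eq:u23} and Proposition \ref{p:theta}(2),
\[b_m(g):=\mho^{m_\cQ}(2\pi\ii)^{-n}\partial_w^n\theta_m(0,g;F^\dagger)=\int_{\ZZ_p^\times}\frac{Q_2'}{Q_3}(t)\,d\mu(t).\]
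Letting $j\to\infty$, we see from Lemma \ref{l:limit} that $b_m(g)$ is an Iwasawa function.

The same calculation on $H$ gives $a_m(g,U_p^jh)=(Q_1'Q_2')(\xi)^{-1}a_{mp^j}(g_0,h)$. As $j$ varies, $g_0$ stays in a compact set. The Fourier coefficients of a cusp form are $p$-adically bounded on such a set. So the terms with $r\ge1$ in Lemma \ref{l:hn} tend to zero, and
\[a_m(g,eh)=\lim(Q_1'Q_2')(\xi)^{-1}b_{mp^j}(g_0)\]
as $j$ runs through the factorials. Apply Lemma \ref{l:limit} again.
\end{proof}

\section{The central value formula}

\subsection{The local projections}
The holomorphic forms in $\sigma$ that are spherical outside $S$ are restrictions of such forms on $\mathrm{GU}(1,1)=(\GL_2\times\mathrm{Res}_{E/\QQ}\mathbb G_m)/\mathbb G_m$. Spherical Whittaker functions on $\GL_2$ do not vanish at $1$. So $h\mapsto a_1(\cdot,h)$ identifies these forms with $\bigotimes_{l\in S}\sigma_l$. We identify their complex conjugates with $\bigotimes_{l\in S}\sigma_l^\vee$ in the same way.

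For $l\in S$ define $\pr_l:\pi_l\to\sigma_l$ by
\[\langle\pr_lW,W'\rangle=Z(\varsigma W,W').\]
It is non-zero and $H(\QQ_l)$-equivariant, and such a map is unique up to a scalar \cite{AGRS}. Hence there is a number $\mathbf a=\mathbf a(\cQ)$ with
\begin{equation}\label{eq:a}
h_n\bigl(\otimes_lW_l\bigr)_\sigma=\mathbf a\cdot\otimes_l\,\pr_lW_l.
\end{equation}
The theorem will follow from three propositions. The last two are proved in Section \ref{s:local}. We omit $\psi$ from gamma factors when only their squares matter.

\begin{proposition}\label{p:a}
We have
\[\mathbf a^2\doteq\frac{(-1)^{k_2'-k_1'}L^S(\half,\pi\times\sigma^\vee)}{\Xi_{\bff_Q}L^S(1,\sigma,\Ad)^2}\,\frac{\cE_\infty}{\delta^{m_\cQ}}\prod_{l\in S}\frac{\omega_{\sigma_l}(\delta)}{\omega_{\pi_l}(\delta)}\gamma(\half,\pi_l\times\sigma_l^\vee,\bar\psi_l).\]
\end{proposition}

\begin{proposition}\label{p:p}
Put $W^\dagger=\boldsymbol\Theta\mathbf UW^\ord$. Then
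\[[e\,\pr_pW^\dagger](1)^2\doteq\biggl(\frac{\gamma(1,\chi_1'/\chi_2')}{\gamma(\half,\pi_p\otimes\chi_2'^{-1})\gamma(\half,\chi_1/\chi_1')}\biggr)^2.\]
\end{proposition}

\begin{proposition}\label{p:tame}
For $l\in S_0$ there are $\mathbf t_l,\mathbf t_l'\in\cO[1/p][\GL_3(\QQ_l)]$, depending only on the conductors of $\pi_l$ and $\sigma_l$, such that
\[[\pr_l\mathbf t_lW_{\pi_l}](1)=1,\qquad[\pr_l\mathbf t_l'W_{\pi_l}](1)=\frac{\varepsilon(\half,\pi_l,\psi_l)^2}{\gamma(\half,\pi_l\times\sigma_l^\vee,\psi_l)}.\]
\end{proposition}

\subsection{The Ichino--Ikeda formula}
Let $\mathscr P$ denote the integral of a product over $H(\QQ)\backslash H(\mathbb A)$. Factor the bilinear Petersson pairings of $\pi$ and $\sigma$ into local pairings. For factorizable $\varphi\in\pi$, $\varphi'\in\bar\pi$, $\eta\in\sigma$ and $\eta'\in\bar\sigma$ put
\[I_v=\int_{H(\QQ_v)}\langle h\varphi_v,\varphi_v'\rangle\langle\eta_v,h\eta_v'\rangle\,dh,\qquad
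\mathcal L_v=\frac{\Delta_vL(\half,\pi_v\times\sigma_v^\vee)}{L(1,\pi_v,\Ad)L(1,\sigma_v,\Ad)}.\]
With our measures, the formula of \cite{Zh,BLZZ} reads
\begin{equation}\label{eq:II}
\mathscr P(\varphi,\eta')\mathscr P(\varphi',\eta)=\frac{L(\half,\pi\times\sigma^\vee)}{4L(1,\pi,\Ad)L(1,\sigma,\Ad)}\prod_v\frac{I_v}{\mathcal L_v}.
\end{equation}
For $q\notin S$ and spherical vectors with pairings $1$ we have $I_q=\mathcal L_q$; see \cite[Theorem 2.12]{NH} for $q\nmid D$ and \cite[Proposition C.1]{HY} for $q\mid D$. For $l\in S$ and the Whittaker pairings, \cite[Proposition 4.10]{Zh} gives
\[I_l\doteq Z(\varsigma\varphi_l,\eta_l')Z(\varsigma\varphi_l',\eta_l).\]

We also need the Rankin--Selberg formula for the Petersson pairing \cite[\S\S4, 6.2]{LM}:
\begin{equation}\label{eq:Pet}
\mathscr P(\otimes_l\eta_l,\otimes_l\eta_l')=b'\prod_{l\in S}\langle\eta_l,\eta_l'\rangle,\qquad b'\doteq2^{k_1'-k_2'}L^S(1,\sigma,\Ad).
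\end{equation}
This is the formula for $\GL_2$. Indeed the integrand descends to the ad\`elic quotient of $\mathrm{PGL}_2$, and that of $H$ maps onto one of two halves interchanged by $\GL_2(\ZZ_q)$ for $q\mid D$. The power of $2$ comes from $\int_0^\infty y^ke^{-4\pi y}d^\times y=2^{-k-1}\Gamma_\CC(k)$, where $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$.

\subsection{Proof of Proposition \ref{p:a}}
As in \cite{HY,HHY} we use the involution to turn \eqref{eq:II} into a square. Put $\varphi^\natural(g)=\varphi(g^\natural)$. This maps $\pi$ onto $\bar\pi$ and $\bar\sigma$ onto $\sigma$, by \cite[Chapter 4]{MVW} and multiplicity one \cite{Ro}. On $\bar\sigma$ it is $\otimes W_l'\mapsto\otimes w_2\widetilde W_l'$, as one sees from the Fourier coefficients. On $\pi$ it is a multiple of $\otimes W_l\mapsto\otimes J_1\widetilde W_l$. So there is $b\neq0$ such that the Petersson pairing of $\otimes V_l$ with $(\otimes W_l)^\natural$ is $b\prod_l\langle V_l,J_1\widetilde W_l\rangle$. Apply this to $\varphi^\circ$ and $\tau\varphi^\circ$. By \eqref{eq:AL},
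\begin{equation}\label{eq:Xi}
\frac{L^S(1,\pi,\Ad)}{\Xi_{\bff_Q}}=(-2)^{k_3-k_1-k_2}(k_2-k_1+1)(2/\sqrt D)^{k_2}\,b.
\end{equation}

Choose $F=\otimes W_l$ and $\eta'=\otimes W_l'$ with $Z_l=Z(\varsigma W_l,W_l')\ne0$. Let $\varphi$ be attached to $(2\pi\ii)^{-n}v_n$, and put $\varphi'=\varphi^\natural$, $\eta=\eta'^\natural$. Both periods in \eqref{eq:II} then equal $\mathbf ab'\prod_lZ_l$. Since $\varsigma J_1=\delta\,\diag(-\delta^{-1}w_2,1)\varsigma$, equation \eqref{eq:FE} gives
\[Z(\varsigma J_1\widetilde W_l,w_2\widetilde W_l')=\frac{\omega_{\sigma_l}(-\delta)}{\omega_{\pi_l}(\delta)}\gamma(\half,\pi_l\times\sigma_l^\vee,\psi_l)Z_l.\]
The sign $\omega_{\sigma_l}(-1)$ changes $\psi_l$ into $\bar\psi_l$. By Proposition \ref{p:arch}, the real place contributes $(k_2-k_1+1)(2\sqrt D)^{-n}$. Write $\Pi$ for the product over $S$ in the proposition. Cancelling $\prod Z_l^2$, we get
\[\mathbf a^2b'\doteq\frac{b\,(k_2-k_1+1)\,L^S(\half,\pi\times\sigma^\vee)}{(2\sqrt D)^nL^S(1,\pi,\Ad)L^S(1,\sigma,\Ad)}\,\Pi.\]
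Substitute \eqref{eq:Pet} and \eqref{eq:Xi}. The powers of $2$ cancel, and the remaining elementary factor is $(-1)^{k_3-k_1-k_2}\sqrt D^{\,-m_\cQ}=(-1)^{k_2'-k_1'}\cE_\infty\delta^{-m_\cQ}$. \qed

\subsection{Tame Euler factors in families}
For $l\in S_0$ put
\[P_l=L^\GL(\half,\pi_l\times\sigma_l^\vee)^{-1},\quad P_l'=L^\GL(\half,\pi_l^\vee\times\sigma_l)^{-1},\quad\beta_l=\langle W_{\sigma_l},W_{\sigma_l^\vee}\rangle.\]
By temperedness none of these vanishes on $\fY$. The next lemma is the usual rigidity of pure specializations (cf.\ \cite{Sa}).

\begin{lemma}\label{l:rigid}
Let $\rho$ be $\pi_l$, $\sigma_l$, $\pi_l\times\sigma_l^\vee$, $\sigma_l\times\sigma_l^\vee$, or the dual of one of them. On $\fY$ the inertial type and the conductor of $\rho$ are constant, $\varepsilon(\half,\rho,\psi_l^{\pm1})$ is an algebraic constant times a unit of $R$, and $L^\GL(s,\rho)^{-1}$ is a polynomial in $l^{-s}$ over $R$. In particular $\beta_l^{-1}$ is regular.
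\end{lemma}
\begin{proof}
By local-global compatibility \cite{Ca}, the parameters of $\rho$ are pure, and are the Frobenius semisimplifications of the specializations of one Weil--Deligne representation $(r,\mathsf N)$ over $R[1/p]$. It is built from the Galois representations of $\bff$ and $\bfg$, so its Frobenius eigenvalues are units integral over $R$. Inertia has finite image. Hence the semisimplification of $r$ is a sum of unramified twists, by such units, of constant representations with finite image.

As $R$ is normal, it remains to see that the kernel of $\mathsf N$ on the inertia invariants commutes with specialization, that is, that the rank of $\mathsf N$ there does not drop. Let $d_x$ be the multiplicity of the Frobenius eigenvalue $x$ on the invariants. Then $\mathrm{rank}\,\mathsf N\le\sum_x\min(d_x,d_{lx})$. Specialization can only lower the left side and raise the right side, and at a pure point they are equal. So the rank does not drop.

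Finally, $\beta_l^{-1}=\zeta_l(2)/L^\GL(1,\sigma_l\times\sigma_l^\vee)$ if $\sigma_l$ is unramified. Otherwise $\beta_l^{-1}=1-xx'/l$, where $1-xl^{-s}$ and $1-x'l^{-s}$ are the inverse $L$-factors of $\sigma_l$ and $\sigma_l^\vee$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
Put $\vartheta(\cQ)=\mho^{m_\cQ}\,\mathbf a\,[e\,\pr_pW^\dagger](1)$. In Proposition \ref{p:reg} take for $\mathbf t$ a product of elements $\mathbf t_l$ or $\mathbf t_l'$. The gamma factor in Proposition \ref{p:tame} is an $\varepsilon$-factor times $P_l/P_l'$. So \eqref{eq:a} and Lemma \ref{l:rigid} show that
\begin{equation}\label{eq:reg}
\vartheta\prod_{l\in S_0}x_l\ \text{ is regular whenever each }x_l\in\{1,P_l'/P_l\}.
\end{equation}

We claim that $x_l=1/P_l$ is allowed too. Let $\Gamma\simeq\ZZ_p$ be the anticyclotomic quotient of $\U(1)(\QQ)\backslash\U(1)(\hQ)$. Twist $\bff$ by the tautological character of $\Gamma$, composed with the determinant. The twist is trivial at non-split primes and unramified outside $p$, and it satisfies (F1) and (F2) over $\bI_3[[\Gamma]]$. Section \ref{s:theta} did not use that $\bI_3$ is finite over the weight algebra. Hence \eqref{eq:reg} holds with $R[[\Gamma]]$ in place of $R$, on the set of pairs of a point of $\fY$ and a finite order character of $\Gamma$.

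Now $P_l=\mathsf P(\gamma_l)$ and $P_l'=\mathsf P'(\gamma_l^{-1})$, with $\mathsf P,\mathsf P'\in1+TR[T]$. Here $\gamma_l\in\Gamma$ is the Frobenius element, and $\gamma_l\ne1$ because $l$ is split. The image of $\gamma_l$ in $\overline{\mathbb F}_p[[\Gamma]]$ is transcendental, so that of $P_l$ is non-zero. By Weierstrass preparation, $R[[\Gamma]]/(P_l)$ is free over $R$. The ideal $(P_l,P_l')$ contains the resultant of $\mathsf P(T)$ and the monic polynomial $T^{\deg\mathsf P'}\mathsf P'(1/T)$. This element of $R$ is non-zero: at a point of $\fY$, temperedness puts the complex roots of the first polynomial outside the unit circle and those of the second inside. So $P_l'$ is not a zero divisor modulo $P_l$. Thus if $x$ and $xP_l'/P_l$ are regular, so is $x/P_l$. Apply this to one prime at a time, and then restrict to the trivial character of $\Gamma$. This proves the claim.

It follows that $\mathscr L=\vartheta/\prod_{l\in S_0}P_l\beta_l$ is regular. For $l\in S_0$,
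\[\gamma(\half,\pi_l\times\sigma_l^\vee,\bar\psi_l)=\varepsilon(\half,\pi_l\times\sigma_l^\vee,\bar\psi_l)\,P_l^2\,L(\half,\pi_l\times\sigma_l^\vee).\]
At $p$, multiplicativity of gamma factors gives
\[\frac{\gamma(\half,\pi_p\times\sigma_p^\vee,\bar\psi_p)}{\gamma(\half,\pi_p\otimes\chi_2'^{-1})^2\gamma(\half,\chi_1/\chi_1')^2}=L(\half,\pi_p\times\sigma_p^\vee)\,\cE_p.\]
So Propositions \ref{p:a} and \ref{p:p} yield
\[\mathscr L^2\doteq u\cdot\mho^{2m_\cQ}\frac{L(\half,\pi\times\sigma^\vee)}{\Xi_{\bff_Q}\Omega(\sigma)^2}\cE_\infty\cE_p,\quad
u=\frac{Q_1Q_2Q_3}{Q_1'Q_2'}(\delta)\prod_{l\in S_0}\varepsilon(\half,\pi_l\times\sigma_l^\vee,\bar\psi_l).\]
We have used that $\delta$ is a unit at every $l\in S$, so that the central characters at $S_0$ contribute a constant. Up to an algebraic constant, $u$ is a unit of $R$. Every unit of $R$ is a square, since the residue field is $\overline{\mathbb F}_p$ and $p$ is odd. The constants are squares in $\cO[1/p]$ once $\cO$ is large. Dividing $\mathscr L$ by these square roots gives $\mathscr L_{\bff,\bfg}$. Uniqueness follows from the density of $\fY$. \qed

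\section{The non-archimedean integrals}\label{s:local}

\subsection{Proof of Proposition \ref{p:p}}\label{ss:p}
We ignore signs. The valuations of $\chi_1'(p)$ and $\chi_2'(p)$ are $k_1'+\half$ and $k_2'-\half$, which differ by at least $2$. So $\sigma_p$ is an irreducible principal series, and the $\chi_j'$ are unitary. Put $V=\pr_pW^\dagger$. For small $a$,
\[V(\diag(a,1))=(A_1\chi_1'(a)+A_2\chi_2'(a))|a|^{1/2}.\]
Since $[U_p^jV](1)=p^{-jk_1'}V(\diag(p^j,1))$, we have $[eV](1)=A_1$.

For large $\ell$ define a vector $f$ of $\sigma_p^\vee$, induced from the lower triangular matrices, by
\[f\Bigl(\begin{bmatrix}a&\\x&b\end{bmatrix}\bu_{12}(y)w_2\Bigr)=\frac{|b/a|^{1/2}}{\chi_2'(a)\chi_1'(b)}\,p^\ell\mathbf 1_{p^\ell\ZZ_p}(y),\]
and by zero off this cell. Let $W'(h)=\int f(\bu_{12}(x)h)\psi_p(x)dx$. We compute both sides of $\langle V,W'\rangle=Z(\varsigma W^\dagger,W')$.

First, $W'(\diag(a,1)w_2)=\chi_2'(a)^{-1}|a|^{1/2}\mathbf 1_{p^{-\ell}\ZZ_p}(a)$. Put $z(s,V,\chi)=\int V(\diag(a,1))\chi(a)|a|^{s-1/2}d^\times a$. For large $\ell$ we get
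\[\langle V,W'\rangle=\langle w_2V,w_2W'\rangle=z(1,w_2V,\chi_2'^{-1}).\]
The functional equation for $\GL_2\times\GL_1$ is
\[z(s,V,\chi_1'^{-1})=\pm\frac{\zeta_p(s)}{\zeta_p(1-s)}\gamma(1-s,\chi_1'/\chi_2')\,z(1-s,w_2V,\chi_2'^{-1}).\]
Comparing residues at $s=0$ gives
\begin{equation}\label{eq:A1}
A_1\doteq\pm\gamma(1,\chi_1'/\chi_2')\,Z(\varsigma W^\dagger,W').
\end{equation}

Second, replace $\chi_j'$ by $\chi_j'|\cdot|^{-s_j}$ in $f$, keeping the notation. Then $Z=Z(\varsigma W^\dagger,W')$ is holomorphic for $\mathrm{Re}\,s_j>-\half$. For $\mathrm{Re}\,s_1\gg\mathrm{Re}\,s_2\gg0$ it unfolds to an absolutely convergent integral over $\GL_2$ against $f$. In the coordinates above, $dh\doteq|b|^{-1}dx\,dy\,d^\times a\,d^\times b$. For large $\ell$ the integral over $y$ is trivial, so
\[Z\doteq\iiint W_b\left(\begin{bmatrix}a&&\\x&1&\\&&1\end{bmatrix}\right)\frac{dx\,d^\times a\,d^\times b}{\chi_2'(a)\chi_1'(b)|ab|^{1/2}},\]
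where $W_b=\diag(1,b,1)\diag(w_2,1)\varsigma W^\dagger$. By the functional equation for $\GL_3\times\GL_1$ \cite[Theorem 2.7]{JPSS83}, the integral over $x$ and $a$ is
\[\pm\gamma(\half,\pi_p\otimes\chi_2'^{-1})^{-1}\int\widetilde W_b(\diag(a,1,1)\varsigma)\,\chi_2'(a)|a|^{-1/2}d^\times a.\]
Since $\varsigma\,\diag(w_2,1)\varsigma=w_3$, the function $\widetilde W_b(\diag(a,1,1)\varsigma)$ equals
\[W^\dagger(\diag(b,1,a^{-1}))=\frac{\phi_3(a)}{\chi_3(a)}\,\chi_1(b)|b|\int\phi_1(y)\psi_p(by)\,dy.\]
This value follows at once from \eqref{eq:Word}, because the unipotent matrices in $\boldsymbol\Theta$ and $\mathbf U$ move to the left of the torus and act through $\psi_p$. The integral over $a$ is now $1$. By Tate's functional equation, the integral over $b$ is $\pm\gamma(\half,\chi_1/\chi_1')^{-1}$. Continue to $s_1=s_2=0$ and use \eqref{eq:A1}. \qed

\subsection{Proof of Proposition \ref{p:tame}}
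Let $K(r)$ denote the principal congruence subgroup of level $l^r$ in $\GL_2$ or $\GL_3$.

\begin{lemma}\label{l:cut}
For $r\ge1$ there is $\mathbf s\in\QQ(\mu_{l^\infty})[N_3(\QQ_l)]$ such that $Z(\mathbf sW,W')=W(1)W'(1)$ for all $K(r)$-fixed Whittaker functions $W$ and $W'$ relative to $\psi_l$ and $\bar\psi_l$.
\end{lemma}
\begin{proof}
Let $\phi=\mathbf 1_{1+l^r\ZZ_l}$. The function $W_1=\bu_{12}[\phi]W$ is fixed by $K(3r)$, and $W_1(\diag(a,1,1))=\phi(a)W(1)$. The operator $\bu_{13}[\mathbf 1_{l^{3r}\ZZ_l}]\bu_{23}[\mathbf 1_{1+l^{3r}\ZZ_l}]$ multiplies $W_1(\diag(h,1))$ by the characteristic function of the set where the last row of $h$ is $(0,1)$ modulo $l^{3r}$. The integrand of $Z$ thus becomes $W(1)W'(1)$ on $N_2\,\diag(1+l^r\ZZ_l,1)K(3r)$, and zero elsewhere. Divide by the volume of this set. On vectors of the given level the three operators are fixed finite sums.
\end{proof}

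Put $W'=\bu_{12}[\mathbf 1_{\ZZ_l^\times}]W_{\sigma_l^\vee}$, so that $W'(\diag(a,1))=\mathbf 1_{\ZZ_l^\times}(a)$. For $W\in\pi_l$ let $W^*$ be the average of $\varsigma W$ over $\diag(\ZZ_l^\times,1,1)$. Then $[\pr_lW^*](1)=Z(W,W')$. Choose $r$, in terms of the two conductors, such that $K(r)$ fixes $W'$, $W_{\pi_l}$ and $W_{\pi_l^\vee}$.

For $W=\mathbf sW_{\pi_l}$ we get $Z(W,W')=1$. Next define $W$ by
\[\widetilde W=\diag(w_2,1)\,\bar{\mathbf s}\,\diag(l^{-c},l^{-c},1)\widetilde W_{\pi_l},\]
where $\bar{\mathbf s}$ is the element of Lemma \ref{l:cut} for $\bar\psi_l$. By \eqref{eq:AL},
\[Z(\widetilde W,\widetilde W')=\varepsilon(\half,\pi_l,\psi_l)^2Z(\bar{\mathbf s}W_{\pi_l^\vee},w_2\widetilde W')=\varepsilon(\half,\pi_l,\psi_l)^2,\]
since $\widetilde W'(w_2)=W'(1)=1$. Now apply \eqref{eq:FE}. In both cases $W^*$ is a fixed combination of translates of $W_{\pi_l}$, with coefficients in $\QQ(\mu_{l^\infty})\subset\cO[1/p]$. \qed

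\appendix
\section{The archimedean integral}

We keep the notation of \S\ref{ss:vn}, and put $k=k_3-k_1$ and $\kappa=k_2-k_1$. Let $B$ be the bilinear form on $M$ given by the Petersson pairing of $v$ with $v'^\natural$, scaled so that $B(F,F)=1$. We scale the pairing of $\sigma_\infty$ to be $1$ on the extreme weight vectors.

\begin{proposition}\label{p:arch}
For $\varphi_\infty=(2\pi\ii)^{-n}v_n$ and $\varphi_\infty'=\varphi_\infty^\natural$ we have
\[I_\infty/\mathcal L_\infty=(\kappa+1)(2\sqrt D)^{-n}.\]
\end{proposition}
\begin{proof}
The space $\ker E_{31}\simeq M/XM$ has the distinct weights
\[(-k_1-j,\ -k_2+b+j,\ -k_3-b),\qquad b\ge0,\ 0\le j\le\kappa.\]
It is stable under $E_{32}$, so $E_{32}v_n=-c_nv_{n-1}$ for a scalar $c_n$. Now
\[E_{31}E_{12}v_n=-c_nv_{n-1},\qquad E_{31}Xv_{n-1}=-(k+n-1)v_{n-1}.\]
No weight of $\ker E_{31}$ has first entry $1-k_1$. Hence $E_{12}v_n=\frac{c_n}{k+n-1}Xv_{n-1}$. The Casimir element
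\[\sum_jE_{jj}^2+2(E_{33}-E_{22})+2(E_{21}E_{12}+XE_{31}+YE_{32})\]
acts on $v_n$ and on $F$ by the same scalar. Modulo $XM$ we have $E_{21}Xv_{n-1}\equiv Yv_{n-1}\equiv v_n$. Therefore $n(k-\kappa+n-2)+\frac{c_n}{k+n-1}-c_n=0$, and
\[c_1\cdots c_n=n!\,\frac{\Gamma(k-\kappa+n-1)}{\Gamma(k-\kappa-1)}\,\frac{k+n-1}{k-1}.\]

The matrix ${}^t\mathbf cJ_1^{-1}\mathbf c$ is proportional to $\diag(d_1,d_2,d_3)=\diag(\half,D^{-1/2},2)$. So the $B$-adjoint of $E_{ij}$ is $(d_i/d_j)E_{ji}$. In particular $XM$ is orthogonal to $v_n$, and
\[B(v_n,v_n)=B(Yv_{n-1},v_n)=-\frac{c_n}{2\sqrt D}B(v_{n-1},v_{n-1}).\]
Under $H(\RR)$ the vector $v_n$ generates a copy of $\sigma_\infty$, whose formal degree is $(k+n-1)/4\pi$. Schur orthogonality gives
\[I_\infty=\frac{4\pi}{k+n-1}\cdot\frac{c_1\cdots c_n}{(2\pi)^{2n}(2\sqrt D)^n}.\]

The Harish-Chandra parameters are $\lambda=(-k_1,-k_2-1,1-k_3)$ and $\mu=(-k_1-\half,\half-k_3-n)$. Since $\Delta_\infty=\pi^{-4}$ and $\Gamma_\RR(2)=\pi^{-1}$,
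\begin{align*}
\mathcal L_\infty&=\frac{\Delta_\infty\prod_{i,j}\Gamma_\CC(\half+|\lambda_i-\mu_j|)}{\Gamma_\RR(2)^5\,\Gamma_\CC(1+\mu_1-\mu_2)\prod_{i<j}\Gamma_\CC(1+\lambda_i-\lambda_j)}\\
&=\pi\,\frac{\Gamma_\CC(1)\Gamma_\CC(\kappa+1)\Gamma_\CC(k-1)\Gamma_\CC(k-\kappa+n-1)\Gamma_\CC(n+1)}{\Gamma_\CC(\kappa+2)\Gamma_\CC(k)\Gamma_\CC(k-\kappa-1)}\\
&=\frac{4\pi}{k+n-1}\cdot\frac{c_1\cdots c_n}{(2\pi)^{2n}(\kappa+1)}.\qedhere
\end{align*}
\end{proof}

\end{document}
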